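\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Left special factors and the limits\\ of $S$-adic characterizations by automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G.~Richomme characterized infinite LSP words by a finite set of morphisms and a finite automaton, and asked about words having at most one left special factor of each length.
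For every $k$, we give such a characterization of the words whose left special factors are prefixes of $k$ words. The case $k=1$ answers his question.
We then prove that, for $k\geq 2$, the words having at most $k$ left special factors of each length admit no such characterization, whatever the morphisms and the B\"uchi automaton.
For linear complexity, even an approximate description is impossible: for an absolute constant $\kappa$, an automaton that produces all uniformly recurrent binary words of complexity at most $\kappa n$ also produces a word whose complexity is not $O(n)$.
\end{abstract}

\section{Introduction}

A standard way to describe an infinite word is to write it as the image of another word by a morphism, and to repeat this indefinitely.
When the morphisms are taken from a set $S$, the word is called $S$-adic, and the sequence of morphisms is called a directive word.
Sturmian and episturmian words are the classical examples \cite{DJP}.
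Ferenczi \cite{Ferenczi} showed that minimal subshifts of linear factor complexity are $S$-adic for a finite set $S$.
However, as Cassaigne observed (see \cite{DLR}), one finite set of morphisms is enough to produce all words over a given alphabet.
To characterize a family, one must therefore say which directive words are allowed. For linear complexity this problem is known as the $S$-adic conjecture.

Several answers involve finite graphs.
Leroy \cite{Leroy} described the minimal subshifts whose complexity $p$ satisfies $1\leq p(n+1)-p(n)\leq 2$ by a graph together with further conditions on its paths.
Gheeraert and Leroy \cite{GL} described minimal dendric shifts by two finite graphs, labeled by an infinite set of return morphisms.
Espinoza's solution of the conjecture for minimal subshifts \cite{Espinoza} is of a different kind. It compares the lengths of the images of letters, and he proved that its conditions cannot always be met with finitely many morphisms.
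This leaves open whether some other finite set of morphisms, controlled by an automaton, could do the job.

Following Fici \cite{Fici}, a word is LSP if all its left special factors are prefixes of it.
Richomme \cite{Richomme} characterized infinite LSP words by a finite set of morphisms and a finite automaton, and showed that over three or more letters the automaton cannot be dropped (see \cite{Stable} for families where it can).
He asked whether the words having at most one left special factor of each length also have an $S$-adic characterization.

In this paper we determine how far his theorem extends.
We give a finite set of morphisms and an automaton for the words whose left special factors are prefixes of $k$ words, with no recurrence assumption (Theorem~\ref{T:positive}).
For $k=1$ this answers the question. As $k$ varies, these families cover all words of eventually dendric shifts, since in such a shift every long left special factor has only one left special right extension \cite{DP}.
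The natural next step is to allow $k$ left special factors of each length. We prove that this is impossible for every $k\geq2$ (Theorem~\ref{T:two}). In particular, the conditions in Leroy's theorem cannot be replaced by an automaton, even after changing the morphisms.
One might still hope for an automaton producing all words with a given linear bound on their complexity, and only words of linear complexity. This fails too (Theorem~\ref{T:linear}), so the $S$-adic conjecture has no solution by a finite automaton.

Section~\ref{S:tools} sets up the framework.
Section~\ref{S:schemes} introduces the objects that keep track of left special factors, and Section~\ref{S:positive} builds the automaton from them.
Sections~\ref{S:two} and~\ref{S:linear} contain the negative results.
In Section~\ref{S:final} we settle the other questions of \cite{Richomme}, about decompositions over few words.

\section{Some basic tools}\label{S:tools}

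Let $A$ be a finite alphabet containing two distinct letters $a$ and $b$.
All morphisms are nonerasing, and $\|f\|$ is the greatest length of the image of a letter by $f$.
A factor $u$ of a word is \emph{left special} if $xu$ is a factor for at least two letters $x$.
A finite or infinite word is \emph{$K$-linear} if it has at most $Kn$ factors of length $n$ for all $n\geq1$. It is \emph{linear} if it is $K$-linear for some $K$.

For $k\geq 1$, let $\cU_k$ be the set of words of $A^\omega$ having at most $k$ left special factors of each length. These words are linear.
Let $\cB_k$ be the set of $\bw\in A^\omega$ for which there exist $k$ finite or infinite words such that every left special factor of $\bw$ is a prefix of one of them.
Clearly $\cB_k\subseteq\cU_k$. As prefixes of left special factors are left special, $\cB_1=\cU_1$.

\begin{definition}
An \emph{automaton} $\cA$ is a finite directed graph with some initial states and some accepting states.
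Each state $q$ has a finite alphabet $B_q$, contained in $A$ if $q$ is initial.
Each transition from $q$ to $q'$ is labeled by a morphism from $B_{q'}^*$ to $B_q^*$.
The \emph{label} of a finite path is the composition $f_1\cdots f_t$ of its morphisms.

An infinite path $q_0,q_1,\ldots$ with morphisms $f_1,f_2,\ldots$ \emph{directs} $\bw$ if there are words $\bw_t\in B_{q_t}^\omega$ with $\bw_0=\bw$ and $\bw_{t-1}=f_t(\bw_t)$ for all $t\geq1$.
These data form an \emph{expansion} of $\bw$ if $q_0$ is initial and infinitely many $q_t$ are accepting.
The set of words having an expansion is denoted by $\cW(\cA)$. Such a set is called a \emph{regular $S$-adic family}.
\end{definition}

This is the notion of $S$-adicity used in \cite{Richomme}. Any B\"uchi automaton over a finite set of morphisms takes this form once the alphabet of $\bw_t$ is recorded in the state and the morphisms are restricted accordingly.
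The images by $f_1\cdots f_t$ of the letters of $\bw_t$ cut $\bw$ into factors, which we call the \emph{tiles of level $t$}.
We write $d$ for the largest size of an alphabet of $\cA$, and $C$ for the largest $\|f\|$ over its transitions.

\begin{lemma}\label{L:compact}
If $\bw\in f_1\cdots f_t(B_{q_t}^\omega)$ for infinitely many $t$, then the path directs $\bw$.
\end{lemma}

\begin{proof}
The sets $(f_1\cdots f_t)^{-1}(\bw)$ are nonempty and compact, and the $f_t$ are continuous. So their inverse limit is nonempty.
\end{proof}

\begin{lemma}\label{L:tiles}
If all words of $\cW(\cA)$ are linear, then in any expansion of a non-periodic word the tiles have unbounded lengths.
\end{lemma}

\begin{proof}
Otherwise the same set of tiles appears at infinitely many levels. It contains two words $u,v$ with $uv\neq vu$.
By Lemma~\ref{L:compact}, $\{uv,vu\}^\omega\subseteq\cW(\cA)$, and this set contains a word of exponential complexity.
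\end{proof}

\begin{lemma}\label{L:first}
Suppose that $s$ factors of a $K$-linear word have length at most $3L$, and that their first occurrences end at positions pairwise at least $L$ apart. Then $s\leq 4K+5$.
In particular, at most $4K+5$ of the words $ba^nb$ with $L\leq n<2L$ are factors.
\end{lemma}

\begin{proof}
For each end position $p$, consider the windows of length $4L$ ending at $p,\ldots,p+L-1$. They fit in the word for all but at most five of the $p$.
Each window contains a first occurrence, so it is a first occurrence itself. Hence $(s-5)L\leq 4KL$.
\end{proof}

Write $u\equiv_\ell v$ if $u$ and $v$ have the same prefixes, suffixes and factors of length at most $\ell$. For morphisms, write $f\equiv_\ell g$ if $f(x)\equiv_\ell g(x)$ for every letter $x$.
These relations have finite index and are compatible with concatenation and composition. Finite quotients of this sort are used in \cite{CT,BKV}.
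By choosing one path in each class, we can \emph{shorten} any finite path: there is a path with the same ends and an $\equiv_\ell$-equivalent label, whose length is bounded in terms of $\cA$ and $\ell$.

\section{Following left special factors}\label{S:schemes}

The construction below is a variant of the evolution of Rauzy graphs \cite{Ferenczi,Leroy}, expressed through state splitting \cite{LM}. As with the Rauzy schemes of \cite{KBM}, factors are not treated in order of length.

\begin{definition}
A \emph{scheme} consists of a finite alphabet $B$ and of the following data.
\begin{itemize}
\item A family of nonempty subsets of $B$, called \emph{clusters}, which contains the singletons and in which any two sets are nested or disjoint. The maximal clusters are the \emph{vertices}.
\item For each letter, a vertex called its \emph{target}.
\end{itemize}
The \emph{children} of a cluster are the maximal clusters strictly contained in it, except that a singleton is its own only child.
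A vertex is \emph{special} if it is the target of at least two letters.
A \emph{walk} is a word in which every letter after the first belongs to the target of the preceding one.
\end{definition}

The \emph{initial scheme} has alphabet $A$, and its clusters are $A$ and the singletons. We use two operations. Each comes with a morphism that sends walks of the new scheme to walks of the old one.

\emph{Splitting.}
Choose a nonempty set $X$ of pairs $(x,W)$, where $x\in B$ and $W$ is a child of the target of $x$.
For a cluster $U$, let $\widetilde U=\{(x,W)\in X\mid x\in U\}$. We require $\widetilde W\neq\emptyset$ whenever $(x,W)\in X$.
The new alphabet is $X$. Its clusters are the singletons and the nonempty sets $\widetilde U$ with $U$ contained in a child of a vertex.
The target of $(x,W)$ is $\widetilde W$, and the morphism is $(x,W)\mapsto x$.
If $W$ is a child of the vertex $V$ and $\widetilde W\neq\emptyset$, we call $\widetilde W$ a \emph{successor} of $V$.
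The \emph{cost} of the splitting is $\sum_V\max(0,s_V-1)$, where $s_V$ is the number of special successors of $V$.

\emph{Contraction.}
Let $V$ be a vertex that is the target of exactly one letter $x$, with $x\notin V$.
Delete $x$, and replace it by the letters of $V$ in every cluster that contained it.
The morphism sends $y$ to $xy$ for $y\in V$ and fixes the other letters.
All vertices other than $V$ survive, one of them enlarged, and they remain the targets of the same letters.

A \emph{step} is a splitting followed by any number of contractions and a renaming of letters.
A \emph{chain} is an infinite sequence of steps starting from the initial scheme. We write $f_n$ for the morphism of its $n$th step, and $g_n=f_1\cdots f_n$.

For instance, split the initial scheme according to the factors of length two of an LSP word, and contract all vertices except that of its first letter. Up to renaming, this gives the morphism attached to that word in \cite{Richomme}.

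Only special vertices have special successors, and special vertices are never contracted. So the special vertices of the schemes of a chain form a tree $\cT$ with root $A$. Its number of maximal branches is one more than the total cost of the chain.

\begin{lemma}\label{L:invariants}
Consider a scheme obtained from the initial one by $n$ splittings and some contractions, and let $g$ be the composed morphism.
\begin{enumerate}
\item Distinct letters with the same target have images ending with distinct letters.
\item For each cluster $U$ with $\#U\geq2$, there are a word $\lambda_U$ and distinct letters $c_W$, indexed by the children of $U$, such that the image of every infinite walk starting in $W$ begins with $\lambda_Uc_W$.
\item The images of the infinite walks starting in a given vertex have a common prefix of length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements hold initially. Item 1 is preserved because the image of each new letter ends with the corresponding old letter.

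In a contraction, replace $\lambda_U$ by $g(x)\lambda_U$ for $U\subseteq V$ and keep the other words. Items 2 and 3 follow.

In a splitting, write a new cluster of size at least two as $\widetilde U$ with $U$ minimal. If $\#U\geq2$, its children come from those of $U$, and we keep $\lambda_U$. If $U=\{x\}$ and $x$ has target $V$, its children are the singletons $\{(x,W)\}$, and we take $g(x)\lambda_V$. This proves item 2.
For item 3, the walks starting in a successor of a vertex $V$ have images beginning with one word $\lambda_Vc_W$ if $\#V\geq2$. If $V=\{x\}$, these images begin with $g(x)$ followed by the common prefix of the target of $x$. In both cases the bound increases by one.
\end{proof}

A chain \emph{carries} $\bw$ if there are infinite walks $\by_n$ in its successive schemes with $\by_0=\bw$ and $\by_{n-1}=f_n(\by_n)$.

\begin{proposition}\label{P:chain}
A word belongs to $\cB_k$ if and only if it is carried by a chain of total cost at most $k-1$.
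The chain can be chosen so that each scheme has at most $k+1$ vertices and at most $k\#A+1$ letters, all of which occur in $\by_n$.
\end{proposition}

\begin{proof}
Assume that such a chain carries $\bw$.
Attach to each vertex the longest common prefix of the images of the infinite walks starting in it.
Along a branch of $\cT$, these words are increasing prefixes of one word. There are at most $k$ branches, so it suffices to show that every left special factor $u$ is a prefix of the word of some special vertex.

Let $u$ occur at positions $p$ and $p'$, preceded by distinct letters.
Say that a position belongs to a vertex if the image of a letter of this vertex starts there.
Initially $p$ and $p'$ belong to the same vertex. Any vertex to which both belong is special, by item 1 of Lemma~\ref{L:invariants}, and so it is not contracted.
If they stay together forever, we conclude by item 3.
Otherwise a splitting sends them to distinct successors of a special vertex $V$, and $u$ is a prefix of $\lambda_V$ by item 2.

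Conversely, let $\bw\in\cB_k$. Given $\by_n$, split according to the pairs $(x,W)$ such that $x$ is followed somewhere in $\by_n$ by a letter of $W$. The walk lifts to a walk containing all the new letters.
Suppose that a vertex $V$ is not special and does not contain the first letter of the walk. Then it is the target of exactly one letter $x$, and the first visit to $V$ shows that $x\notin V$. We contract $V$, and the walk lifts again. Repeating this as long as possible gives $\by_{n+1}$.

Suppose that $\cT$ has $k+1$ maximal branches. On each, take the first node that lies on none of the others.
It is a special successor $\widetilde W$ of a vertex $V$ with $\#V\geq2$. As all letters occur, items 1 and 2 show that $\lambda_Vc_W$ is left special in $\bw$.
Any two of the chosen nodes descend from distinct successors of one vertex, so by item 2 neither of their words is a prefix of the other. This contradicts $\bw\in\cB_k$.

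Hence the total cost is at most $k-1$, and each scheme has at most $k$ special vertices. By item 1, each of them is the target of at most $\#A$ letters. There is at most one other vertex, and it is the target of at most one letter.
\end{proof}

\section{The $S$-adic characterization of $\cB_k$}\label{S:positive}

Let $\cA_k$ be the following finite automaton.
\begin{itemize}
\item A state is a triple $(\Sigma,c,\Gamma)$. Here $\Sigma$ is a scheme whose letters come from a fixed set of size $k\#A+1$ containing $A$, the counter $c$ lies in $\{0,\ldots,k-1\}$, and $\Gamma$ is a nonempty set of nonempty walks of $\Sigma$ of length at most $2k+1$. The alphabet of the state is $\Gamma$.
\item The initial state consists of the initial scheme, $c=0$ and $\Gamma=A$.
\item There is a transition from $(\Sigma,c,\Gamma)$ to $(\Sigma',c',\Gamma')$ labeled by $\varphi$ if some step from $\Sigma$ to $\Sigma'$ has cost $c'-c$ and morphism $f$, and $\varphi(y)$ is a factorization of $f(y)$ over $\Gamma$ for each $y\in\Gamma'$.
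\item There is one more state, the \emph{sink}, with alphabet $\{0,1\}$ and the loop $0\mapsto01$, $1\mapsto11$. Suppose that all vertices of $\Sigma$ are singletons and that $\Gamma$ is the alphabet of $\Sigma$. For each walk $uv^\omega$ with $1\leq|u|,|v|\leq\#\Gamma$, a transition labeled by $0\mapsto u$, $1\mapsto v$ goes from $(\Sigma,c,\Gamma)$ to the sink.
\end{itemize}

A path with morphisms $\varphi_1,\varphi_2,\ldots$ is \emph{everywhere growing} if $\min_x|\varphi_1\cdots\varphi_n(x)|$ tends to infinity.
This is a B\"uchi condition. Indeed, add to the state the set of letters whose image, under the morphisms read since the last reset, has length one. When this set becomes empty, accept and reset.

\begin{theorem}\label{T:positive}
Let $k\geq1$. A word belongs to $\cB_k$ if and only if it is directed by an everywhere growing path starting at the initial state of $\cA_k$.
Thus $\cB_k$, and in particular $\cU_1$, is a regular $S$-adic family.
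\end{theorem}

\begin{proof}
Let such a path direct $\bw$. If it avoids the sink, it gives a chain of cost at most $k-1$, and words $\by_n$ over the alphabets of its schemes.
By the growth condition, each prefix of $\by_n$ is a prefix of the image of a single walk from a later set $\Gamma$. So $\by_n$ is a walk.
If the path enters the sink, the word there is $01^\omega$ or $1^\omega$, and its image is a walk of the last scheme. We continue the chain by splittings that keep all pairs, which are renamings of cost zero.
In both cases $\bw\in\cB_k$ by Proposition~\ref{P:chain}.

Conversely, let $\bw\in\cB_k$ and take the chain of Proposition~\ref{P:chain}.
If a vertex $V$ of the $n$th scheme is not a singleton, then $\lambda_V$ has length at least $n$ and is the longest common prefix of two distinct suffixes of $\bw$.
An ultimately periodic word has finitely many suffixes, so in that case all vertices eventually become singletons. We follow the chain, taking for $\Gamma$ the alphabet of each scheme, and then enter the sink.
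From now on $\bw$ is not ultimately periodic.

\medskip
\emph{Step 1: for each $\delta$, the factors of $\bw$ with period $\delta$ have bounded length.}
Otherwise $\bw$ has infinitely many factors $xvx'$, with $x,x'$ letters, such that $v$ has period $\delta$ while $xv$ and $vx'$ do not.
Infinitely many of them share $x$, $x'$, the prefix of length $\delta$ of $v$, and $|v|$ modulo $\delta$.
Each such $v$ is a prefix and a suffix of the longer ones. So the words $vx'$ are left special, and none is a prefix of another. This contradicts $\bw\in\cB_k$.

\medskip
\emph{Step 2: long tiles are frequent.}
Call \emph{cuts of level $n$} the positions of $\bw$ where the images of the letters of $\by_n$ start.
Among $k+2$ consecutive cuts, two belong to the same vertex. By Lemma~\ref{L:invariants}, their distance is a period of a factor of length at least $n$.
By Step 1, there is therefore a nondecreasing unbounded sequence $(r_n)$, with $r_0=0$, such that among any $k+1$ consecutive letters of $\by_n$ one has an image longer than $r_n$.

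\medskip
\emph{Step 3: merging short tiles.}
The \emph{height} of a position is the supremum of the levels at which it is a cut.
Say that $p$ \emph{dominates} $p'$ if it has greater height, or the same height and $p<p'$.
At level $n$, keep the cuts that are not dominated by a position at distance at most $r_n$.
The sets of kept cuts decrease with $n$, contain the first position, and have gaps greater than $r_n$.

The tiles longer than $r_n$ divide the cuts of level $n$ into packets of at most $k+1$ cuts. The dominant cut of a packet is kept, since any position dominating it is a cut of another packet.
So the kept cuts factorize $\by_n$ into walks of length at most $2k+1$. Let $\Gamma_n$ be the set of these walks for $n\geq1$, and let $\Gamma_0=A$.
Then $f_n(\Gamma_n)\subseteq\Gamma_{n-1}^+$, and we obtain a path of $\cA_k$. It is everywhere growing, since $|g_n(y)|>r_n$ for $y\in\Gamma_n$. It directs $\bw$ by Lemma~\ref{L:compact}.
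\end{proof}

\section{Several left special factors of each length}\label{S:two}

\begin{theorem}\label{T:two}
Let $k\geq2$. No regular $S$-adic family contained in $\cU_k$ contains all the uniformly recurrent non-periodic words of $\cU_k$ over $\{a,b\}$.
Hence, for $k\geq 1$, the family $\cU_k$ is regular $S$-adic if and only if $k=1$.
\end{theorem}

The reason is that membership in $\cU_k$ may depend on whether one branch of left special factors dies before another divides. We first build words for which this is a single inequality.

Let $i,j,m\geq k$, and let $\xi$ be the $k$-bonacci word over $J=\{j-k+2,\ldots,j\}\cup\{j+2\}$.
We use the following classical facts \cite{DJP}. The word $\xi$ is uniformly recurrent. Its left special factors are its prefixes, and each of them extends to the left by every letter. It has one right special factor of each length.
Put
\[
\chi(r)=1^r0^{i+1}\ \ (r\in J),\qquad \bz_{i,j}=\chi(\xi),
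\]
\[
\pi_m(1)=a^mb\,a^{m+1}b\cdots a^{m+k-1}b,\qquad \pi_m(0)=a^mb\,\pi_m(1).
\]
In a factor $ba^{m+r}b$, we say that the run of $a$'s has \emph{excess} $r$.

\begin{lemma}\label{L:inequality}
The word $b\,\pi_m(\bz_{i,j})$ is uniformly recurrent and not periodic. It belongs to $\cU_k$ if and only if $i|\pi_m(0)|\leq j|\pi_m(1)|$.
\end{lemma}

\begin{proof}
Write $\bz$ and $\pi$ for short. We claim that the left special factors of $\bz$ are the prefixes of the $k+1$ words
\begin{equation}\label{E:branches}
0^i,\qquad 1^{j+1},\qquad \chi(r\xi)\quad(j-k+2\leq r\leq j).
\end{equation}
These prefixes are left special. The converse is clear for powers of $1$ and for factors beginning with $0$.
A left special factor beginning with $1^r0$ is a common prefix of $\chi(r\xi')$ and $\chi(r\xi'')$, where $r\xi'$ and $r'\xi''$ are suffixes of $\xi$ with $r'>r$.
The longest common prefix $u$ of $\xi'$ and $\xi''$ is a prefix of $\xi$. One of $ru$ and $r'u$ is not right special, so it is always followed by the letter that follows the prefix $u$ in $\xi$. This proves the claim.

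The word $b\pi(\bz)$ has the same factors as $\pi(\bz)$, so it is uniformly recurrent.
Its left special factors without $b$ are powers of $a$ of length less than $m+k$.
The others have the form $a^{m+r}by$, where $y$ follows both a run of excess $r$ and a run of larger excess. Thus $r\leq k-2$.
Those with $y\in a^*$ have length at most $2m+2k$, and there are at most $k-1$ of each length.

Suppose that $y$ contains $b$. The only excess that can follow two different excesses is $0$, which follows $0$ and $k-1$. So $r=0$. At one occurrence the factor starts an image of $0$, and at the other $y$ starts the image of a letter.
Let $v=a^mba^m$ be the longest common prefix of $\pi(0)$ and $\pi(1)$. Since $\pi(0)=a^mb\,\pi(1)$, the factor is a prefix of $\pi(0u)v$ for some left special factor $u$ of $\bz$.
Conversely all these words $\pi(0u)v$ are left special. In particular $b\pi(\bz)$ is not periodic.

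It follows that there are at most $k$ left special factors of each length up to $n_0=|\pi(0)v|$.
For $n\geq1$, those of length $n_0+n$ correspond bijectively to the left special factors $u$ of $\bz$ that are minimal, in the prefix order, subject to $|\pi(u)|\geq n$.
Each word of \eqref{E:branches} provides at most one such $u$.
The word $0^i$ provides one exactly when $n\leq i|\pi(0)|$. The words $1^{j+1}$ and $\chi(j\xi)$ provide the same one when $n\leq j|\pi(1)|$.
So the inequality of the lemma bounds the count by $k$. If it fails, $n=j|\pi(1)|+1$ gives $k+1$ factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Let $\bz_m=\bz_{i,j}$ with $i=|\pi_m(1)|$ and $j=|\pi_m(0)|$.
The ratio $|\pi_m(0)|/|\pi_m(1)|$ is strictly increasing in $m$. By Lemma~\ref{L:inequality},
\begin{equation}\label{E:order}
b\,\pi_{m'}(\bz_m)\in\cU_k\iff m'\leq m.
\end{equation}

Suppose that $\cW(\cA)$ contradicts the theorem, and take an expansion of each word $b\pi_m(\bz_m)$.
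By Lemma~\ref{L:tiles}, there is a first level at which some tile contains at least $k+3$ letters $b$. At this level write $b\pi_m(\bz_m)=g_m(\by_m)$. Each tile contains at most $C(k+2)$ letters $b$.

Restrict $m$ to an infinite set on which the following are constant: the state at this level, the alphabet of $\by_m$, its first letter, and, for each of its letters, the number of $b$'s in the tile and the excesses of the runs between them.
By joining two paths at this state, we get $g_{m'}(\by_m)\in\cW(\cA)$ for all $m$ and $m'$. This word begins with $b$ and contains infinitely many $b$'s.
Call a letter \emph{plain} if its tile contains no $b$.

Suppose that the $\by_m$ contain arbitrarily long factors of plain letters. Fix $m'$, and choose $m$ so that $g_{m'}(\by_m)$ contains $ba^nb$ with $n>m'+k$.
A tile with at least $k+3$ letters $b$ contains runs of all lengths $m',\ldots,m'+k-1$, each followed by a complete run.
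Hence the $k+1$ words $a^{m'+k}$ and $a^{m'+r}ba^{k-1-r}$, for $0\leq r<k$, are left special. They have the same length, a contradiction.

So these factors have bounded length. Each factor $xux'$ of $\by_m$ in which only the letters $x$ and $x'$ are not plain determines a run of $g_m(\by_m)$, and so an excess.
After a further restriction, the set of these factors and their excesses do not depend on $m$.
Then $g_{m'}(\by_m)=b\pi_{m'}(\bz_m)$. For $m'>m$ this contradicts \eqref{E:order}.
\end{proof}

\section{Words of linear complexity}\label{S:linear}

The previous proof forces one additional left special factor. We now force unboundedly many.

\begin{theorem}\label{T:linear}
There is an absolute constant $\kappa$ with the following property. Every regular $S$-adic family containing all uniformly recurrent $\kappa$-linear words over $\{a,b\}$ contains a word that is not linear.
\end{theorem}

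We first define finite words, called tests, that an automaton cannot produce without also producing words of large complexity. We then nest infinitely many tests in one uniformly recurrent word.

\subsection{Tests}

For integers $N,\mu\geq2$, put
\[
i_r=\mu^{3^r}\ \ (1\leq r\leq N),\qquad Z=i_N^2,\qquad Q=Z^N,\qquad m=Q^N,\qquad j_r=4i_rm+Q^r\ \ (1\leq r<N),
\]
and consider the sequence
\begin{equation}\label{E:sequence}
\underbrace{m,\ldots,m}_{i_1},\ j_1,\ \underbrace{m,\ldots,m}_{i_2},\ j_2,\ \ldots,\ j_{N-1},\ \underbrace{m,\ldots,m}_{i_N}.
\end{equation}

Fix an automaton, a state $q$, a morphism $g\colon B_q^*\to\{a,b\}^*$ and an integer $K\geq2$. Give each letter of $B_q$ a positive real \emph{size}, and extend sizes additively to words.
A word is \emph{plain} if its image by $g$ lies in $a^*$. A letter that is not plain is \emph{marked}.

An \emph{$(N,\mu)$-test} is a word that begins and ends with a marked letter, and in which the plain factors between consecutive marked letters have sizes within $K$ of the successive terms of \eqref{E:sequence}.
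These factors are its \emph{runs}. They are \emph{short} for the terms $m$ and \emph{long} for the terms $j_r$.
The long runs separate the test into $N$ \emph{blocks}. Block $r$ has $i_r$ short runs and $i_r+1$ marked letters.

\begin{proposition}\label{P:test}
For every sufficiently large $N$, there is $\mu_0$ such that the following holds for $\mu\geq\mu_0$.
If a finite path from $q$ has label $F$, and $F(x)$ contains an $(N,\mu)$-test for a letter $x$, then some path with the same ends has a label $H\equiv_KF$ such that $gH(x)$ is not $K$-linear.
\end{proposition}

The proof splits into two cases, according to the next lemma.

\begin{lemma}\label{L:dichotomy}
Given $s$, if $N$ is large enough, every integer sequence $c(1),\ldots,c(N)$ satisfies one of the following.
\begin{enumerate}[(i)]
\item There are $r_1<\cdots<r_s$ at each of which $c$ attains its maximum over $[r_1,r_s]$.
\item There are consecutive intervals $G_1,\ldots,G_s$, listed from left to right or from right to left, on which the maxima of $c$ are strictly increasing.
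\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, removing from an interval the positions of its maximum leaves at most $s$ intervals. Start from $[1,N]$, keep the longest remaining interval, and repeat this $2s+2$ times.
Each kept interval is adjacent to a position just removed, where $c$ is larger than anywhere in the interval.
At least $s+1$ of these positions lie on the same side, say the right. Call them $r_1<\cdots<r_{s+1}$, and take $G_h=[r_h,r_{h+1}-1]$.
\end{proof}

Let $s=5d+4K+8$, and let $N>2d$ be large enough for Lemma~\ref{L:dichotomy}.
Suppose that Proposition~\ref{P:test} has a counterexample for infinitely many $\mu$.
Asymptotic notation refers to $\mu\to\infty$, with $N$ fixed, and we pass to subsequences freely.

Write $F=f_1\cdots f_n$ and $F_t=f_1\cdots f_t$. Let $v_n$ consist of $x$ followed by the other letters of the last state, and put $v_t=f_{t+1}\cdots f_n(v_n)$.
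The tiles of level $t$ are now the images in $v_0$ of the letters of $v_t$. A letter of $v_t$ is called plain if its tile is plain.

Fix an occurrence of a test in $F(x)$. For one of its runs $\rho$, let $n_t(\rho)$ be the number of tiles of level $t$ that meet $\rho$. Then
\begin{equation}\label{E:cover}
n_{t+1}(\rho)\leq n_t(\rho)\leq C\,n_{t+1}(\rho).
\end{equation}
A long run is \emph{closed} at level $t$ if it lies in one tile together with its two neighboring letters.
Let $0=\tau_0<\tau_1<\cdots$ list the levels $0$, $n$, and those at which a long run becomes closed.
We may assume that their number is constant. We may also assume that, for all $h$ and $r$, the maximum of $n_{\tau_h}$ over the runs of block $r$ either is bounded or tends to infinity.
Let $c(r)$ be the least $h$ for which it is bounded. This index exists, as $v_n$ has a tile containing the test, and $c(r)\geq1$. We apply Lemma~\ref{L:dichotomy} to $c$.

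\subsection{Many blocks are completed together}

Assume case (i). Let $h$ be the common value of the $c(r_p)$, and put $t=\tau_h-1$.
By \eqref{E:cover}, $n_t=O(1)$ on the short runs of all blocks from $r_1$ to $r_s$.
We discard $r_1$, $r_s$, and three further sets of indices $r_p$.

\emph{Closed long runs.}
A long run closed at level $t$ is closed at level $\tau_{h-1}$. At that level each block $r_p$ meets several tiles.
So closed long runs lying in different gaps between the blocks $r_p$ lie in different tiles, which are contained in the test. These tiles are distinct words, since the size of a long run differs from that of every other run.
Thus at most $d$ gaps contain a closed long run. Discard the at most $2d$ indices adjacent to these gaps.

\emph{Long runs meeting few tiles.}
A long run that is not closed consists of the maximal plain suffix of a tile, some plain tiles, and the maximal plain prefix of a tile.
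So its size is a combination of at most $2d$ numbers, the same for all such runs, with integer coefficients between $0$ and $n_t(\rho)$.
Suppose that $2d+1$ such runs satisfy $n_t\leq2Z$. By Cramer's rule, their sizes satisfy a nontrivial linear relation with integer coefficients $e_r=O(Z^{2d})=o(Q)$. Hence $\sum e_rj_r=o(Q)$.
But if $r$ is the least index with $e_r\neq0$, this sum is congruent to $e_rQ^r$ modulo $Q^{r+1}$. So it is a nonzero multiple of $Q$, a contradiction.
Discard the at most $2d$ remaining indices whose block is followed by a run with $n_t\leq2Z$.

\emph{Tiles with many marked letters.}
Discard the at most $d$ indices $r$ for which the number of marked letters in some tile of level $t$ lies in $(i_{r-1}+1,\,i_r+1]$.

\medskip
At least $4K+6$ indices remain. For each such $r$, let $y_r$ be the factor of $v_t$ whose tiles meet block $r$.
The adjacent long runs are not closed, so all marked letters of these tiles belong to block $r$. Each tile therefore has at most $i_r+1$ of them, and hence at most $i_{r-1}+1$.
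Thus $y_r$ has length $O(i_r)$, and at least $i_{r-1}^2/2$ of its letters are not plain. It is followed by at least $Z$ plain letters.
Let $y$ be the factor of $v_t$ going from the first $y_r$ to the last. Only $O(i_{r-1})$ of the letters before $y_r$ in $y$ are not plain.

Shorten the first $t$ transitions of the path. This gives a label $\varphi\equiv_KF_t$ with $\|\varphi\|=O(1)$. By assumption, $g\varphi(y)$ is $K$-linear.
The word $g\varphi(y_r)$ has more letters $b$ than the whole part of $g\varphi(y)$ before it. So its first occurrence ends inside the occurrence just considered.
These words have length $o(Z)$, and their first occurrences end at least $Z$ apart. This contradicts Lemma~\ref{L:first}.

\subsection{Many blocks are completed one after another}

Assume case (ii), with the intervals listed from left to right. In the other order, the same proof applies with Lemma~\ref{L:first} used on the mirror image.
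We identify $G_h$ with the part of the test spanned by its blocks, and put $\theta_h=\tau_{\max c(G_h)}$.
There is a constant $K_0$ such that $n_{\theta_h}\leq K_0$ on the short runs of $G_1,\ldots,G_h$.
For $h\geq2$, choose a short run $\rho_h$ of $G_h$ with $n_{\theta_{h-1}}(\rho_h)\to\infty$.
We will give each $\rho_h$ a new length, while changing all relevant lengths only by factors $\mu^{o(1)}$.

Cut $v_0$ at the ends of the blocks and of the $\rho_h$, and give each resulting interval its own \emph{color}.
Decorate each letter of $v_t$ with the colors of the first and last letters of its tile.
A letter with two different colors occurs only once in $v_t$, and a letter with equal colors passes that color to its whole image. So $f_t$ induces a morphism on decorated letters.

We work from now on in the following automaton, which does not depend on $\mu$. A state is an old state together with a set of decorated letters. The transitions are the morphisms that agree with an old transition when colors are erased.
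Our path lifts to it, with the letters of $v_t$ as the alphabet at level $t$, and every path projects to the old automaton.
Let $D$ bound the sizes of the new alphabets, and put $\ell=\max(K,K_0+2)$.

The \emph{weight} of a word of level $0$ is the length of its image by $g$. We write $|u|_\gamma$ for the total weight of the letters of color $\gamma$ in $u$.
In $v_0$, the short runs have weight $\Theta(m)$, the long runs have weight $\Omega(\mu m)$, and the whole test has weight $\mu^{O(1)}$.

We construct labels
\begin{equation}\label{E:H}
H_1=F_{\theta_1},\qquad H_h=H_{h-1}\varphi_h,\qquad \varphi_h\equiv_\ell f_{\theta_{h-1}+1}\cdots f_{\theta_h},
\end{equation}
where $\varphi_h$ labels a path between the states of levels $\theta_{h-1}$ and $\theta_h$. Put $z_h=H_h(v_{\theta_h})$. Three facts follow from \eqref{E:H} alone.

First, $z_h\equiv_2v_0$. So each color occupies an interval of $z_h$, in the same order as in $v_0$ and with the same letters at its ends. We may therefore speak of the blocks, the long runs, the $G_{h'}$ and the $\rho_{h'}$ of $z_h$. Its short runs are the maximal plain factors of its blocks.

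Second, the part of $z_h$ colored like the test has a $K$-linear image by $g$, since $F$ is a counterexample.

Third, for $h'\geq h$, the sets of colored short runs of $G_1,\ldots,G_h$ are the same in $z_{h'}$ and in $z_h$.
Indeed, $z_{h'}=H_h(y)$ with $y\equiv_\ell v_{\theta_h}$. The word $v_{\theta_h}$ has no $K_0+1$ consecutive plain letters colored in these blocks, so neither has $y$. Each such run, with its two neighbors, thus lies in the image of a factor of length at most $K_0+2$, and these factors are common to $y$ and $v_{\theta_h}$.

\begin{lemma}\label{L:perturb}
The $H_h$ can be chosen so that, for some $\Lambda_h=\mu^{o(1)}$ with $\Lambda_h\geq2$:
\begin{enumerate}[(a)]
\item $\Lambda_h^{-1}|F_{\theta_h}(y)|_\gamma\leq|H_h(y)|_\gamma\leq\Lambda_h|F_{\theta_h}(y)|_\gamma$ for each letter $y$ of $v_{\theta_h}$ and each color $\gamma$ of the test;
\item every short run of $z_h$ has weight at most $\Lambda_hm$;
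\item if $h\geq2$, the weight of $\rho_h$ in $z_h$ differs by more than $2\|g\|$ from the weight of every short run of $G_1,\ldots,G_{h-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h=1$ a constant $\Lambda_1$ works. Let $h\geq2$ and $\Lambda=\Lambda_{h-1}$.
Note that inequalities as in (a) persist when both morphisms are composed on the right with the same morphism.

\medskip
\emph{Step 1: choice of a loop.}
By \eqref{E:cover}, the number of values taken by $n_t(\rho_h)$ for $\theta_{h-1}\leq t\leq\theta_h$ tends to infinity.
Ramsey's theorem gives levels $t_0<\cdots<t_R$ in this range, with $R\to\infty$, such that the $n_{t_p}(\rho_h)$ are distinct, the states are equal, and all segments between two of these levels have $\equiv_\ell$-equivalent labels.
Let $\psi$ label a shortening of one segment. Then $\|\psi\|=O(1)$ and $\psi^2\equiv_\ell\psi$.

Write $y\to y'$ if $y'$ occurs in $\psi(y)$. This relation is transitive. Call $y$ \emph{recurrent} if $y\to y$. Every sequence $y_0\to\cdots\to y_D$ contains a recurrent letter.

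Let $y$ be recurrent and let $\gamma$ be a color of the test. For $p\geq1$, the numbers $|F_{t_p}(y)|_\gamma$ are nondecreasing. They are either all zero or all between $1$ and $\mu^{O(1)}$.
Apply the pigeonhole principle to the product of the nonzero ones. We obtain $p\in[1,R-D-1]$ and $\lambda=\mu^{O(1/R)}=\mu^{o(1)}$, with $\lambda\geq 1$, such that
\begin{equation}\label{E:slow}
|F_{t_{p+D+1}}(y)|_\gamma\leq\lambda\,|F_{t_p}(y)|_\gamma
\end{equation}
for all these $y$ and $\gamma$.
We define $\varphi_h$ by replacing the segment from $t_p$ to $t_{p+1}$ with $\psi^e$, where $e\geq D$ will be chosen below.
Let $H'=H_{h-1}f_{\theta_{h-1}+1}\cdots f_{t_p}$, so that
\[
z_{h-1}=H'(v_{t_p}),\qquad z_h=H'\psi^e(v_{t_{p+1}}).
\]

\emph{Step 2: bounds on weights.}
The word $\psi^e(y)$ has length at most $\|\psi\|^e$, and has the same letters as the image it replaces. This gives the upper bound in (a) with factor $\|\psi\|^e\Lambda$, from level $t_{p+1}$ on.

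For the lower bound, take a recurrent letter $y$ at one of the levels $t_{p+1},\ldots,t_{p+D+1}$. Its new image contains $H'(y)$. By \eqref{E:slow}, its new weight in each color of the test is at least $(\lambda\Lambda)^{-1}$ times the original one.
Now expand any letter of level $t_{p+D+1}$ through the $D$ unchanged segments, stopping at recurrent letters. This writes it as a product of such letters. So the lower bound in (a) holds with factor $(\lambda\Lambda)^{-1}$.

Consider a short run of $z_h$. The letters of $v_{t_{p+1}}$ whose new images lie inside it had their original tiles inside one short run. So they contribute $O(\|\psi\|^e\Lambda m)$ to its weight.
The rest of the run is covered by at most $2\|\psi\|^e$ words $H'(y)$. Each is a factor of $z_{h-1}$, and so contributes at most $\Lambda m$.
Thus (a) and (b) hold with $\Lambda_h=O(\|\psi\|^e\lambda\Lambda)$.

\medskip
\emph{Step 3: the weight of $\rho_h$ increases strictly with $e$.}
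Call a decorated letter \emph{active} if its tile meets $\rho_h$. This depends only on its colors.
The active letters are consecutive in each $v_t$, and the image of an active letter contains an active letter.

We claim that $\psi(y^*)$ contains two active letters for some active recurrent letter $y^*$.
Otherwise, by comparing factors of length two, each active recurrent letter is the only active letter in its image under each segment.
Take an active letter of $v_{t_1}$. It or one of its ancestors at levels $t_2,\ldots,t_{D+1}$ is recurrent. It then equals that letter, so it is recurrent itself. This gives $n_{t_0}(\rho_h)=n_{t_1}(\rho_h)$, a contradiction.

Occurrences of $y'$ in $\psi^e(y)$ correspond to paths of length $e$ from $y$ to $y'$ in the incidence multigraph of $\psi$.
For $e\geq D$, inserting a fixed loop at the first recurrent letter maps these paths injectively to paths of length $e+1$.
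So no number of occurrences decreases from $e$ to $e+1$, while the number of active letters in $\psi^e(y^*)$ strictly increases.
The letter $y^*$ occurs in $v_{t_{p+1}}$, and each active letter contributes a positive weight to $\rho_h$. This proves Step 3.

\medskip
\emph{Step 4: choice of $e$.}
For every $e$, the weight of $\rho_h$ is $\Omega(m/(\lambda\Lambda))$.
By the third fact above, the weights to be avoided in (c) are weights of short runs of $z_{h-1}$. So they do not depend on $e$, and they are at most $\Lambda m$.
A run of weight $w$ gives a factor $ba^{w'}b$ of the image by $g$, with $w\leq w'\leq w+2\|g\|$.
Applying Lemma~\ref{L:first} on each dyadic interval, we see that (c) forbids only $O(\log(\lambda\Lambda))$ of the possible weights of $\rho_h$.
By Step 3, some $e=O(\log(\lambda\Lambda))$ avoids them all. Then $\Lambda_h=(\lambda\Lambda)^{O(1)}=\mu^{o(1)}$.
\end{proof}

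Consider the image by $g$ of the factor of $z_s$ going from $G_1$ to $G_s$.
For $h\geq2$, the run $\rho_h$ gives a factor $ba^wb$ with $w\to\infty$ and $w+2\leq2\Lambda_sm$.
By (c) and the third fact, no short run of $G_1,\ldots,G_{h-1}$ gives this factor.
Neither does a long run, since its weight $\Omega(\mu m/\Lambda_s)$ is much larger than $\Lambda_sm$. The factors in $ba^*b$ that come from no run have bounded length.

So the first occurrence of this factor lies in the image of $G_h$. The $G_h$ are separated by long runs, and Lemma~\ref{L:first} with $L=\lceil\Lambda_sm\rceil$ gives $s-1\leq4K+5$.
This contradiction completes the proof of Proposition~\ref{P:test}.

\subsection{A uniformly recurrent word}

Let $(N_i,\mu_i)_{i\geq1}$ be a sequence of parameters. For the $i$th pair, let $\ell_1,\ldots,\ell_n$ be the sequence \eqref{E:sequence}, and put
\[
T_i=ba^{\ell_1}b\cdots a^{\ell_n}b,\qquad \sigma_i(a)=a^mT_ia^m,\qquad \sigma_i(b)=\sigma_i(a)\,b^{\mu_i}.
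\]
Let $\alpha_i=\sigma_1\cdots\sigma_i(a)$ and $\beta_i=\sigma_1\cdots\sigma_i(b)$, with $\alpha_0=a$ and $\beta_0=b$. Put $\bu=\lim\alpha_i$.
For each $i$ we have $\bu=\sigma_1\cdots\sigma_i(\bu^{(i)})$, where $\bu^{(i)}$ is built from the later parameters. The terms of this factorization are called the \emph{copies} of $\alpha_i$ and $\beta_i$.

\begin{lemma}\label{L:word}
The word $\bu$ is uniformly recurrent, not periodic, and $\kappa$-linear for a constant $\kappa$ independent of the parameters.
\end{lemma}

\begin{proof}
Both letters occur in every image, so $\bu$ is uniformly recurrent.
If its least period were at most $|\alpha_i|$, the factors $\alpha_i\alpha_i$ and $\beta_i\alpha_i$ would force $\alpha_i$ and $\beta_i$ to commute. This is impossible, as the $\sigma_i$ are injective.

In the rest of the proof, the implied constants are absolute.
After its first letter, $T_i$ is a product of pieces $(a^mb)^{i_r}$ and $a^{j_r}b$, each at least twice as long as the previous one.
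At most $2n+1$ positions precede the first piece of length at least $n$. A factor of length $n$ starting later occurs in $a^nb(a^mb)^n$ or in $(a^mb)^na^n$. So $T_i$ is $O(1)$-linear, and so is the image by $\sigma_i$ of any word of length three.

We have $|\alpha_i|\leq|\beta_i|\leq2|\alpha_i|$. Let $|\alpha_i|\leq n<|\alpha_{i+1}|$.
A factor of $\bu$ of length $n$ is determined by one of $2|\alpha_i|$ offsets and by a factor of $\bu^{(i)}$ of length $n'=\lceil n/|\alpha_i|\rceil+1$.
As $n'\leq2|\sigma_{i+1}(a)|+1$, the latter lies in the image of three letters by $\sigma_{i+1}$. So there are $O(|\alpha_i|n')=O(n)$ factors of length $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:linear}}

Suppose that $\cW(\cA)$ contains $\bu$ for every choice of the parameters, and contains only linear words.
We choose the parameters one pair at a time, and show how to modify any expansion $(q_t,f_t,\bw_t)$ of the resulting word.

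At stage $i$ we have a level $t_i$. Write $q=q_{t_i}$ and $\bv=\bw_{t_i}$, and let $g$ be the restriction of $f_1\cdots f_{t_i}$ to the letters of $\bv$.
We also have the label $g'$ of a modified path from $q_0$ to $q$, and a set $P$ of words of one length. The set $P$ detects $\beta_i$ in the following sense.
\begin{quote}
$(*)$ Let $y$ be an occurrence of a factor in $\bv$. If $g(y)$ contains a copy of $\beta_i$, then $g'(y)$ has a factor in $P$. If $g'(y)$ has a factor in $P$, then $g(y)$ meets a copy of $\beta_i$.
\end{quote}
Moreover, $(q,g,g',P)$ belongs to a finite set that depends only on $\cA$ and on the first $i$ pairs of parameters.
At stage $0$ we take $t_0=0$, the identity for $g$ and $g'$, and $P=\{b\}$.

Let us go from stage $i$ to stage $i+1$. Constants now depend on $i$, on the first $i$ pairs and on $(q,g,g',P)$. We take $N=N_{i+1}$, and then $\mu=\mu_{i+1}$, large enough for all the finitely many possibilities.

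By Lemma~\ref{L:tiles}, there is a first level $t_{i+1}>t_i$ at which a tile contains a copy of $\alpha_{i+1}$ or $\beta_{i+1}$. Let $x_{i+1}$ be the letter of this tile, and put $F^{(i+1)}=f_{t_i+1}\cdots f_{t_{i+1}}$. All tiles of level $t_{i+1}$ have length at most $2C|\beta_{i+1}|$.

\medskip
\emph{Step 1: finding a test.}
Mark a position of $g'(\bv)$ if a word of $P$ ends there and none ends at the $L$ preceding positions.
The copies of $\beta_i$ coming from a word $T_{i+1}$ are at distance at least $m$ from all other copies of $\beta_i$.
By $(*)$, if $L$ is a large constant and $\mu$ is large, each of them gives exactly one marked position, within a bounded number of letters of $\bv$. There is no other marked position between them.
Give each letter $y$ of $\bv$ the size $|g(y)|/|\alpha_i|$, and give any other letter of $B_q$ size one. Then the factors of $\bv$ between the letters holding these marks have sizes within a constant of \eqref{E:sequence}.

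Let $L'$ be $L$ plus the length of the words of $P$. The marks in the image of a letter depend only on this letter and on the $L'$ letters before it. We record this context in an automaton $\cA^*$.
Its states record, for a path from $q$ with label $F$, the last state $q'$, the $\equiv_{L'}$-class of $F$, and whether an accepting state has been entered.
Its letters are the pairs $(u,y)\in B_q^{L'}\times B_{q'}$.
A transition $f$ following this path sends $(u,y)$ to $f(y)$, with each letter paired with the last $L'$ letters of $uF(w)$, where $w$ is the prefix of $f(y)$ before that letter.
In this way the paths of $\cA$ from $q$ correspond to the paths of $\cA^*$ from the state of the empty path. A label $F$ corresponds to a label $F^*$ that writes $F(y)$ with the left context of each letter.

For $y\in B_q$, let $g^*(u,y)$ be the word of length $|g'(y)|$ that has $b$ at the positions marked in the context $g'(u)$, and $a$ elsewhere.
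For any $u$, the word $(F^{(i+1)})^*(u,x_{i+1})$ contains an $(N,\mu)$-test with respect to $g^*$, provided that the constant $K$ is large enough.

\medskip
\emph{Step 2: modifying the path.}
Take $K\geq(i+2)(L'+1)$, and apply Proposition~\ref{P:test} to $\cA^*$.
We get a path of $\cA$ from $q$ to $q_{t_{i+1}}$, with label $H^{(i+1)}\equiv_KF^{(i+1)}$. It enters an accepting state if the original segment does.
The word $g^*(H^{(i+1)})^*(u,x_{i+1})$ is not $K$-linear. Apart from its first $L'$ letters, it is obtained from $g'H^{(i+1)}(x_{i+1})$ by a sliding window of length $L'$.
Since $(i+1)(n+L')+L'\leq Kn$, the word $g'H^{(i+1)}(x_{i+1})$ is not $(i+1)$-linear.

The new $g'$ is $g'H^{(i+1)}$. The requirements on $H^{(i+1)}$ involve only a state of $\cA^*$, an $\equiv_K$-class and a letter. So we can select it from a finite set fixed in advance.

\medskip
\emph{Step 3: detecting $\beta_{i+1}$.}
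Let $P'$ be the set of words of length $L_2$ in which every factor of length $L_1$ has a factor in $P$.
Choose $L_1$ so that every factor of $g'(\bv)$ of this length contains the image of $2|\beta_i|$ consecutive letters.
Choose $L_2$ so that every occurrence of a word of $P'$ in $g'(\bv)$ contains two words of $P$ separated by the images of more than $|\beta_i|$ letters.
These constants are fixed before $K$, and we also require $K\geq L_2$.

If $g(y)$ contains a copy of $\beta_{i+1}$, it contains its suffix $\beta_i^\mu$. By $(*)$, for large $\mu$, the word $g'(y)$ then has a factor in $P'$.
Conversely, if $g'(y)$ has a factor in $P'$, then $g(y)$ meets two copies of $\beta_i$ at bounded distance. For large $\mu$, these lie in the suffix $\beta_i^\mu$ of a copy of $\beta_{i+1}$.
Finally, for a factor $y'$ of $\bw_{t_{i+1}}$, the words $g'H^{(i+1)}(y')$ and $g'F^{(i+1)}(y')$ have the same factors of length $L_2$.
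So $(*)$ holds at stage $i+1$ with $P'$, and the new data again lie in a finite set.

\medskip
\emph{Step 4: conclusion.}
Concatenate the paths labeled by $H^{(1)},H^{(2)},\ldots$ The resulting path starts at $q_0$ and visits accepting states infinitely often.
The words $H^{(i)}(\bw_{t_i})$ and $\bw_{t_{i-1}}$ have the same prefix of length $i$. So, for each $j$, the words $H^{(j+1)}\cdots H^{(i)}(\bw_{t_i})$ converge as $i\to\infty$.
By Lemma~\ref{L:compact}, the limit $\bw'$ obtained for $j=0$ belongs to $\cW(\cA)$.

Let $u_j$ be the prefix of length $j$ of $\bw_{t_j}$. Then $\bw'$ begins with $H^{(1)}\cdots H^{(j)}(u_j)$.
For fixed $i$ and large $j$, the letter $x_i$ occurs in $F^{(i+1)}\cdots F^{(j)}(u_j)$, and hence in $H^{(i+1)}\cdots H^{(j)}(u_j)$.
So $\bw'$ contains $H^{(1)}\cdots H^{(i)}(x_i)$, which is not $i$-linear. As this holds for every $i$, the word $\bw'$ is not linear, a contradiction. \qed

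\section{Final remarks}\label{S:final}

Richomme \cite{Richomme} also asked whether a word with infinitely many factors having at least $k$ left extensions can be decomposed over $k-1$ words, first for LSP words with $k=3$ and then in general. It cannot. The proof uses folding of graphs, in the spirit of Stallings \cite{Stallings}.

\begin{proposition}
If $X$ is a finite set of nonempty words and $\bw\in X^\omega$, then every sufficiently long factor of $\bw$ has at most $\#X$ left extensions.
\end{proposition}

\begin{proof}
Consider the finite directed graphs $(V,E)$, with edges labeled by letters, in which $\bw$ labels an infinite path, each vertex has an incoming edge, and $\#E-\#V\leq\#X-1$. A bouquet of cycles labeled by the words of $X$ is one. Choose one with the fewest vertices.

Suppose that two paths $e_1\cdots e_n$ and $e'_1\cdots e'_n$, with $n\geq(\#V)^2$, have the same label and distinct origins. Truncate them so that their pair of end vertices repeats an earlier pair.
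For each $i$ in turn, identify $e_i$ with $e'_i$, and identify their origins. In the end their targets are identified too.
Whenever two edges are already identified, so are their origins. Hence we lose at least as many edges as vertices, and at least one vertex. This contradicts minimality.

So all paths labeled by a given long factor start at the same vertex. Its in-degree is at most $\#E-\#V+1\leq\#X$.
\end{proof}

We have not tried to minimize the automaton $\cA_k$ or the constant $\kappa$.
In particular, we do not know whether some regular $S$-adic family contains $\cU_2$ and consists only of linear words.

\end{document}
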